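\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Sph}{\partial\mathbb{B}_n}
\newcommand{\tL}{\tilde\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Analytic families of fundamental solutions of arbitrary systems with constant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout the paper $n,m,M,N$ are positive integers with $n\ge2$, and $\Lambda$ is a connected, second countable manifold of parameters. We treat two cases together. In the \emph{real case}, $\Lambda$ is real analytic, ``analytic'' means real analytic, and $\tL$ is a complexification of $\Lambda$. In the \emph{complex case}, $\Lambda$ is a complex manifold, ``analytic'' means holomorphic, and $\tL\equiv\Lambda$. Given analytic maps $a_\alpha$ from $\Lambda$ to the complex $M\times N$ matrices, we set
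\[
P[\lambda](\zeta)\equiv\sum_{|\alpha|\le m}a_\alpha(\lambda)\zeta^\alpha,
\qquad
\bL[\lambda]\equiv\sum_{|\alpha|\le m}a_\alpha(\lambda)\partial_x^\alpha .
\]
We take $\tL$ connected and so small that the $a_\alpha$ extend holomorphically to it. We denote by $r$ the maximal rank of $P[\lambda](\zeta)$ on $\tL\times\C^n$, and we exclude the trivial case $r=0$.

A \emph{fundamental solution} of $\bL[\lambda]$ is an $N\times M$ matrix $E$ of distributions on $\R^n$ such that
\[
\bL[\lambda]\,E\,\bL[\lambda]=\bL[\lambda]\delta_0 ,
\]
where the products are convolutions. Thus $u=E*f$ solves $\bL[\lambda]u=f$ whenever $f$ is the image of a compactly supported distribution. Left inverses ($E\bL[\lambda]=\delta_0I$) and right inverses ($\bL[\lambda]E=\delta_0I$) are special cases.

Our purpose is to determine exactly when there is a family $S$ such that
\begin{align}
&\lambda\mapsto\langle S(\lambda),\phi\rangle\text{ is analytic on $\Lambda$ for every test function }\phi;\label{S1}\\
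&S(\lambda)\text{ is a fundamental solution of }\bL[\lambda]\text{ for every }\lambda\in\Lambda;\label{S2}\\
&S(\lambda)(x)\equiv S(\lambda,x)\text{ is jointly analytic on }\Lambda\times(\R^n\setminus\{0\}).\label{S3}
\end{align}
Condition \eqref{S3} means that $S(\lambda,x)$ extends holomorphically to a neighborhood of $\Lambda\times(\R^n\setminus\{0\})$ in $\tL\times\C^n$. We also consider the weaker condition
\begin{equation}\label{S4}
S(\lambda)\text{ is real analytic on }\R^n\setminus\{0\}\text{ for each fixed }\lambda\in\Lambda .
\end{equation}
The answer depends on the following function. Let
\[
\Gamma(\eps,R)\equiv\{\zeta\in\C^n:\ |\zeta|>R,\ |\re\zeta|<\eps|\zeta|\}.
\]
For $\lambda_0\in\Lambda$, let $\eps_P(\lambda_0)$ be the supremum of the numbers $\eps\in\,]0,1[$ for which there are $R>0$ and a neighborhood $U$ of $\lambda_0$ in $\tL$ such that
\[
\operatorname{rank}P[\lambda](\zeta)=r\qquad\forall(\lambda,\zeta)\in U\times\Gamma(\eps,R).
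\]
If there is no such $\eps$, we set $\eps_P(\lambda_0)\equiv0$. We call the family $P$ \emph{elliptic} if $\eps_P>0$ on $\Lambda$. In words, the points where the rank drops do not accumulate at real directions at infinity. No principal symbol is involved.

In Theorem \ref{real} we prove that, in the real case,
\begin{center}
\emph{a family satisfying \eqref{S1}--\eqref{S3} exists on all of $\Lambda$ if and only if $P$ is elliptic.}
\end{center}
There is no assumption on the shape or rank of the system, or on $\Lambda$. In Theorem \ref{complex} we prove that, if $\Lambda$ is a Stein manifold, then a holomorphic family exists if and only if
\begin{equation}\label{PL}
\text{there is a plurisubharmonic function $\psi$ on $\Lambda$ with }-\eps_P\le\psi<0 .
\end{equation}
In both theorems the condition remains necessary when \eqref{S3} is replaced by \eqref{S4}. In Theorem \ref{form} we describe the singularity. We obtain a family with
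\begin{equation}\label{Sform}
S(\lambda,x)=|x|^{\mu-n}A(\lambda,x/|x|,|x|)+\log|x|\,B(\lambda,x),
\end{equation}
where $\mu$ is an integer and $A$, $B$ are analytic, for all elliptic families of square systems of full rank. In the real case we also obtain it for all elliptic families depending polynomially on $\lambda$, and for every elliptic family on relatively compact subsets of $\Lambda$. Two examples show that \eqref{Sform} can be impossible on the whole of $\Lambda$, and that ellipticity does not imply \eqref{PL}, even for $\Lambda=\C$.

Our starting point is the theorem of Dalla Riva \cite{DR}. It provides a jointly real analytic family for scalar elliptic operators of order $2k$ with real coefficients, of the form \eqref{Sform} with $\mu=2k$ and an additional analytic summand. Dalla Riva, Morais, and Musolino \cite{DMM} extended it to quaternion coefficients, which include complex ones. Such families are the input of perturbation results for potentials (cf., \textit{e.g.}, \cite{DLM}). For scalar operators, and without requirement \eqref{S3}, Tr\`eves \cite{T1,T2} showed that holomorphic families exist locally if and only if the strength is constant. Mantlik \cite{M1,M2} constructed them globally on Stein manifolds. For a single system, the link between analyticity and the real points at infinity of the characteristic variety is classical (cf.~Palamodov \cite{Pa}), and so is the above notion of fundamental solution (cf.~Tarkhanov \cite{Ta}).

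Square systems of full rank reduce to their determinant, so our existence statement for them is only a modest extension of these results. General systems behave differently. By our first example, $S$ cannot always be obtained by differentiating a scalar family of the type of \cite{DR}. By the second, local holomorphic families need not give a global one on a Stein manifold, in contrast with Mantlik's theorems. To our knowledge, Theorems \ref{real} and \ref{complex} are new. The decomposition into plane waves and the orthogonal substitution of Section \ref{Tsec} come from John \cite[Chap.~III]{J} and from \cite{DR}. The cut-off functions of Section \ref{psisec} go back to Ehrenpreis.

The sections are arranged as follows. Section \ref{pre} collects notation and classical facts. In Section \ref{Tsec} we introduce an operator $T$ which turns symbols into analytic families of distributions. In Section \ref{gsec} we construct a generalized inverse $g$ of $P$ in the class of symbols. The main point is that its order must be allowed to vary with $\lambda$. In Section \ref{psisec} we derive a plurisubharmonic function from any family of fundamental solutions. Section \ref{Ssec} contains the main theorems and Section \ref{exsec} the two examples.

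\section{Some notation and preliminaries}\label{pre}

We write $\Sph$ for the unit sphere of $\R^n$ and $d\omega$ for its area element. The dot product is extended bilinearly to $\C^n$. The symbol $|\cdot|$ stands for the Euclidean norm of a vector and the operator norm of a matrix, and $\log$ is the principal branch. The constants $C$ and $s$ may change from line to line.

We use R\"uckert's Nullstellensatz, Oka's coherence theorem, Cartan's Theorems A and B, and the Oka--Weil theorem (cf.~\cite{GR,H2}). We also use the following facts.
\begin{itemize}
\item[(F1)] A real analytic manifold has a basis of Stein neighborhoods in its complexification (Grauert \cite{Gr}).
\item[(F2)] If $\varphi$ is plurisubharmonic on a Stein manifold, then $\{\varphi<0\}$ is Stein (cf.~Docquier and Grauert \cite{DG}).
\item[(F3)] A holomorphic function which is not constant on the germ at $z$ of an analytic set maps every neighborhood of $z$ in that set onto a neighborhood of its value at $z$.
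\item[(F4)] Let $U\subseteq\C^p$ be a polydisc and $I\subseteq U\cap\R^p$ a cube, both centered at $0$. There are $\kappa\in\,]0,1[$ and a neighborhood $U'$ of $0$ in $\C^p$ such that $\sup_{U'}|h|\le(\sup_I|h|)^\kappa(\sup_U|h|)^{1-\kappa}$ for all bounded holomorphic $h$ on $U$. This is the two constants theorem, applied in each variable.
\end{itemize}

\begin{lem}\label{weak}
Let $S$ satisfy \eqref{S1} and let $\lambda_0\in\Lambda$. There is a connected open neighborhood $W$ of $\lambda_0$ in $\tL$, equal to $\Lambda$ in the complex case, with the following properties. For all test functions $\phi$ supported in $\{|x|\le2\}$, the function $\langle S(\cdot),\phi\rangle$ extends holomorphically from $W\cap\Lambda$ to $W$. For every compact $\mathcal K\subseteq W$ there are $C,s$ such that $|\langle S(\lambda),\phi\rangle|\le C\|\phi\|_{C^s}$ for all such $\phi$ and all $\lambda\in\mathcal K$.
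\end{lem}
\begin{proof}
These test functions form a Fr\'echet space. In the complex case the claim is the Banach--Steinhaus theorem. In the real case, the same theorem shows that the Taylor coefficients $S_\beta$ of $S$ at $\lambda_0$ are continuous functionals. The closed, convex, symmetric sets $\{\phi:|\langle S_\beta,\phi\rangle|\le j^{|\beta|+1}\ \forall\beta\}$, $j\ge1$, cover the space. By Baire's theorem one of them is a neighborhood of $0$. Hence $|\langle S_\beta,\phi\rangle|\le Cj^{|\beta|}\|\phi\|_{C^s}$, and we take for $W$ a small polydisc centered at $\lambda_0$.
\end{proof}

\begin{lem}\label{minor}
Let $Y$ be an $M\times N$ matrix of rank at most $r$, and let $Y_{IJ}$ be an $r\times r$ submatrix. Let $Q$ be the $N\times M$ matrix whose $J\times I$ block is the adjugate of $Y_{IJ}$ and whose other entries vanish. Then $YQY=(\det Y_{IJ})Y$.
\end{lem}
\begin{proof}
The $(i,j)$ entry of $(\det Y_{IJ})Y-YQY$ is the determinant of $Y_{IJ}$ bordered with the $i$-th row and the $j$-th column of $Y$. This determinant has size $r+1$, so it vanishes.
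\end{proof}

\section{The auxiliary operator $T$}\label{Tsec}

We denote the points of $\tL\times\C^n\times\C$ by $(\lambda,\omega,\sigma)$, and we set
\[
\tau\equiv1/\sigma,\qquad X\equiv\Lambda\times\Sph\times\{0\}.
\]
A \emph{symbol} is a function $g(\lambda,\omega,\tau)$ which is holomorphic for $(\lambda,\omega,\sigma)$ in a neighborhood of $X$ and $\sigma\notin\,]-\infty,0]$, and which satisfies a bound $|g|\le C|\tau|^s$ near each point of $X$. The exponent $s$ may depend on the point. By compactness of $\Sph$, for each $\lambda_0\in\Lambda$ there are complex neighborhoods $U$ of $\lambda_0$ and $V$ of $\Sph$, and $R>1$, such that $g$ is holomorphic and
\begin{equation}\label{symb}
|g|\le C|\tau|^s\quad\text{on }U\times V\times\{|\tau|>R,\ |\arg\tau|<\pi\}.
\end{equation}
We call $g$ \emph{classical of order} $-\mu$, with $\mu\in\mathbb Z$, if $\tau^\mu g$ extends holomorphically in $(\lambda,\omega,\sigma)$ to a neighborhood of $X$ and $g(\lambda,-\omega,-\tau)=g(\lambda,\omega,\tau)$.

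We set
\[
w(\tau)\equiv
\begin{cases}
c_n\tau^{n-1},\quad c_n\equiv\frac12(2\pi i)^{1-n},&n\text{ odd},\\
c_n\tau^{n-1}\log\tau,\quad c_n\equiv2(2\pi i)^{-n},&n\text{ even}.
\end{cases}
\]
For a test function $\phi$ let $\check\phi(\zeta)\equiv\int e^{x\cdot\zeta}\phi(x)\,dx$. For $\lambda\in U$ we define
\[
\langle Tg(\lambda),\phi\rangle\equiv\frac1{2\pi i}\int_{\Sph}\int_{\re\tau=2R}g(\lambda,\omega,\tau)\,w(\tau)\,\check\phi(\tau\omega)\,d\tau\,d\omega .
\]
On vertical strips, $\check\phi(\tau\omega)$ decays faster than any power of $|\tau|$, uniformly in $\omega\in\Sph$. Hence $Tg(\lambda)$ is a distribution, and by Cauchy's theorem it does not depend on $R$. Thus $Tg$ is defined on the whole of $\Lambda$. On matrices, $T$ acts entry by entry.

\begin{prop}\label{T}
For every symbol $g$, the family $Tg$ satisfies \eqref{S1} and \eqref{S3}. Moreover, $\partial_{x_j}Tg=T(\tau\omega_jg)$ and $T1=\delta_0$.
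\end{prop}
\begin{proof}
Condition \eqref{S1} follows from \eqref{symb}. The rule for derivatives holds because the transform of $-\partial_{x_j}\phi$ is $\zeta_j\check\phi$. If $g=1$, we move the line of integration to the imaginary axis. For both parities of $n$ we have $w(it)+w(-it)=(2\pi)^{1-n}t^{n-1}$ for $t>0$. Replacing $(t,\omega)$ by $(-t,-\omega)$ on the negative half-axis, we find
\[
\langle T1,\phi\rangle=(2\pi)^{-n}\int_{\Sph}\int_0^\infty\check\phi(it\omega)\,t^{n-1}\,dt\,d\omega=\phi(0).
\]

We now prove \eqref{S3}. Let $U,V,R$ be as in \eqref{symb}, and choose $l\in\mathbb N$ such that $|\tau^{-2l}wg|\le C|\tau|^{-2}$ there. Since $\omega\cdot\omega=1$ on $\Sph$, we have $Tg=\Delta^lF$ with $F\equiv T(\tau^{-2l}g)$. By Fubini's theorem $F$ is the continuous function
\begin{equation}\label{FK}
\begin{split}
F(\lambda,x)&=\int_{\Sph}K(\lambda,\omega,x\cdot\omega)\,d\omega,\\
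K(\lambda,\omega,t)&\equiv\frac1{2\pi i}\int_{\re\tau=2R}e^{\tau t}\tau^{-2l}w(\tau)g(\lambda,\omega,\tau)\,d\tau .
\end{split}
\end{equation}
Moving the line to the right shows that $K=0$ for $t\le0$. For $t>0$ we can turn its two halves into the rays $2R+e^{\pm2\pi i/3}[0,\infty[$, staying in $\{|\tau|>R\}$. On these rays $|e^{\tau t}|\le e^{2R|t|}$ if $|\arg t|<\pi/6$. So $K$ extends holomorphically to $U\times V\times\{|\arg t|<\pi/6\}$, with $|K|\le Ce^{2R|t|}$.

Fix $\eta\in\Sph$. For $\theta\in\C^n$ close to $\eta$, let
\begin{equation}\label{O}
O_\theta\,\omega\equiv\frac{(\theta+\eta)\cdot\omega}{1+\theta\cdot\eta}\,(\theta+\eta)-\omega .
\end{equation}
If $\theta\in\Sph$, then $O_\theta$ is orthogonal and $O_\theta\eta=\theta$. Therefore, for $\rho>0$,
\[
F(\lambda,\rho\theta)=\int_{\{\omega\in\Sph:\ \eta\cdot\omega>0\}}K(\lambda,O_\theta\,\omega,\rho\,\eta\cdot\omega)\,d\omega .
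\]
The right-hand side is holomorphic for $\lambda\in U$, $|\arg\rho|<\pi/6$, and $\theta$ in a complex neighborhood of $\eta$. Substituting $\rho=(x\cdot x)^{1/2}$ and $\theta=x/\rho$, we see that $F$ satisfies \eqref{S3}. Hence so does $\Delta^lF$.
\end{proof}

\begin{prop}\label{Tcl}
Let $g$ be classical of order $-\mu$. Then $S\equiv Tg$ has the form \eqref{Sform} for $x\ne0$, where $A$ is analytic on $\Lambda\times\Sph\times\R$, $B$ is analytic on $\Lambda\times\R^n$, and
\begin{equation}\label{series}
A(\lambda,\theta,\rho)=\sum_{j=0}^\infty\rho^jf_j(\lambda,\theta),\qquad
B(\lambda,x)=\sum_{|\alpha|\ge\max\{\mu-n,0\}}b_\alpha(\lambda)x^\alpha .
\end{equation}
The functions $f_j$ and $b_\alpha$ are analytic, $f_j(\lambda,-\theta)=(-1)^{\mu+j}f_j(\lambda,\theta)$, and both series converge absolutely and uniformly on compact sets. If $n$ is odd, then $B=0$. If $\mu\ge1$, then the distribution $S(\lambda)$ is the locally integrable function \eqref{Sform}.
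\end{prop}
\begin{proof}
We have $g=\sum_{j\ge0}g_j(\lambda,\omega)\tau^{-\mu-j}$ with $g_j(\lambda,-\omega)=(-1)^{\mu+j}g_j(\lambda,\omega)$. We may assume that $|g_j|\le CR^j$ on $U\times V$. Choose $l$ with $2l+\mu-n\ge2$, and put $k_j\equiv2l+\mu-n+j$. For $t>0$, the inverse Laplace transforms of $\tau^{-k-1}$ and of $\tau^{-k-1}\log\tau$ are $t^k/k!$ and $(\gamma_k-\log t)t^k/k!$. Here $\gamma_k=O(\log k)$ is the logarithmic derivative of the gamma function at $k+1$. Integrating term by term in \eqref{FK}, we get
\begin{equation}\label{Fser}
F(\lambda,x)=\sum_{j=0}^\infty\Bigl(|x|^{k_j}F_j(\lambda,x/|x|)+\log|x|\,B_j(\lambda,x)\Bigr),
\end{equation}
where
\[
F_j(\lambda,\theta)\equiv\frac{c_n}{k_j!}\int_{\theta\cdot\omega>0}g_j(\lambda,\omega)(\theta\cdot\omega)^{k_j}h_j(\theta\cdot\omega)\,d\omega .
\]
If $n$ is odd, then $h_j=1$ and $B_j=0$. If $n$ is even, then $h_j(t)=\gamma_{k_j}-\log t$ and
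\[
B_j(\lambda,x)=-\frac{c_n}{k_j!}\int_{x\cdot\omega>0}g_j\,(x\cdot\omega)^{k_j}d\omega
=-\frac{c_n}{2\,k_j!}\int_{\Sph}g_j\,(x\cdot\omega)^{k_j}d\omega ,
\]
because the integrand is even in $\omega$. So $B_j$ is a homogeneous polynomial of degree $k_j$ in $x$. Changing $\omega$ into $-\omega$ shows that the $j$-th term of \eqref{Fser} has parity $(-1)^{\mu+j}$ in $x$.

By the substitution \eqref{O}, the $F_j$ extend holomorphically to a neighborhood of $(\lambda_0,\eta)$ which does not depend on $j$, and they are bounded there by $C^{j+1}/j!$. The same bound holds for the $B_j$ on bounded subsets of $\C^n$. Thus we can apply $\Delta^l$ to \eqref{Fser} term by term. The $j$-th term becomes
\[
|x|^{\mu-n+j}f_j(\lambda,x/|x|)+\log|x|\,\Delta^lB_j(\lambda,x),
\]
where $f_j$ has parity $(-1)^{\mu+j}$. By Cauchy's estimates, $f_j$ (on a smaller complex neighborhood) and the coefficients of $\Delta^lB_j$ are again bounded by $C^{j+1}/j!$. This proves the statements about $A$ and $B$.

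Finally, let $\mu\ge1$. The derivatives of $F$ of order at most $2l$ are integrable near $x=0$, and those of order less than $2l$ are $o(|x|^{1-n})$. By the divergence theorem, the distributional and the pointwise $\Delta^lF$ coincide.
\end{proof}

\section{The auxiliary symbol $g$}\label{gsec}

In this section we look for an $N\times M$ matrix $g$ of symbols such that
\begin{equation}\label{PgP}
P[\lambda](\tau\omega)\,g(\lambda,\omega,\tau)\,P[\lambda](\tau\omega)=P[\lambda](\tau\omega).
\end{equation}
The matrix $\hat P\equiv\sigma^mP[\lambda](\omega/\sigma)$ is holomorphic on $\tL\times\C^n\times\C$. Let $d_1,\dots,d_q$ be its $r\times r$ minors, $\mathcal I$ the ideal sheaf which they generate, and $Z$ their common zero set. Lemma \ref{minor} provides holomorphic matrices $Q_i$ with $\hat PQ_i\hat P=d_i\hat P$. Therefore
\begin{equation}\label{gb}
\sum_{i=1}^q\beta_id_i=1\quad\Longrightarrow\quad g\equiv\sigma^m\sum_{i=1}^q\beta_iQ_i\ \text{ satisfies \eqref{PgP}}.
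\end{equation}
We denote by $\Omega$ the complement of the closure of $Z\setminus\{\sigma=0\}$. By the Nullstellensatz, at each point of $\Omega$ some power of $\sigma$ belongs to the stalk of $\mathcal I$.

\begin{lem}\label{good}
If $\lambda_0\in\Lambda$, $\omega_0\in\C^n$, and $|\im\omega_0|<\eps_P(\lambda_0)|\omega_0|$, then $(\lambda_0,\omega_0,0)\in\Omega$.
\end{lem}
\begin{proof}
Otherwise $\sigma$ is not constant on the germ of $Z$ at this point. By (F3), there are points $(\lambda,\omega,-it)\in Z$ with $t>0$ arbitrarily close to it. At $\zeta=i\omega/t$ the rank of $P[\lambda](\zeta)$ is less than $r$. But $|\zeta|$ is arbitrarily large and $|\re\zeta|/|\zeta|=|\im\omega|/|\omega|$. This contradicts the definition of $\eps_P(\lambda_0)$.
\end{proof}

\begin{lem}\label{stein}
Assume either that we are in the real case and $P$ is elliptic, or that $\Lambda$ is Stein and \eqref{PL} holds. Then there is a Stein open set $\mathcal D$ with $X\subseteq\mathcal D\subseteq\Omega$.
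\end{lem}
\begin{proof}
In the real case $X\subseteq\Omega$ by Lemma \ref{good}, and we apply (F1) to the manifold $\Omega\cap(\Lambda\times\R^n\times\R)$. In the complex case, let $V\subseteq\{|\omega|>1/2\}$ be a Stein neighborhood of $\Sph$ in $\C^n$. The set
\[
Y\equiv\{(\lambda,\omega)\in\Lambda\times V:\ 2|\im\omega|+\psi(\lambda)<0\}
\]
contains $\Lambda\times\Sph$ and is Stein by (F2). By Lemma \ref{good}, $Y\times\{0\}\subseteq\Omega$. Let $\varphi$ be a continuous plurisubharmonic exhaustion of $Y$. After composing $\varphi$ with a convex function which increases fast enough, the set $\mathcal D\equiv\{\log|\sigma|+\varphi<0\}\subseteq Y\times\C$ lies in $\Omega$. It is Stein by (F2).
\end{proof}

The power of $\sigma$ which belongs to $\mathcal I$ need not be bounded on $\mathcal D$. The next proposition overcomes this difficulty by means of complex powers of $\tau$.

\begin{prop}\label{g}
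Under the assumptions of Lemma \ref{stein} there is a matrix of symbols $g$ which satisfies \eqref{PgP}.
\end{prop}
\begin{proof}
Let $(\mathcal K_j)_{j\ge1}$ be an exhaustion of $\mathcal D$ by holomorphically convex compact sets. By compactness, there is $\nu_j\in\mathbb N$ such that $\sigma^{\nu_j}$ belongs to $\mathcal I$ at all points of $\mathcal K_j$. We claim that there are holomorphic functions $u_j$ and $v_j=(v_{j1},\dots,v_{jq})$ on $\mathcal D$ with
\begin{equation}\label{uv}
\sigma^{\nu_j}u_j=\sum_iv_{ji}d_i\ \text{ on }\mathcal D,\qquad|u_j-1|\le1/j\ \text{ on }\mathcal K_j .
\end{equation}
Indeed, the germs $(u,v)$ with $\sigma^{\nu_j}u=\sum_iv_id_i$ form a coherent sheaf, and at each point of $\mathcal K_j$ there is such a germ with $u=1$. By Theorem A there are finitely many global sections $(u^{(h)},v^{(h)})$ such that the $u^{(h)}$ have no common zero on $\mathcal K_j$. By Theorem B on a small Stein neighborhood of $\mathcal K_j$, we have $\sum_hc^{(h)}u^{(h)}=1$ there, with holomorphic $c^{(h)}$. By the Oka--Weil theorem we can approximate the $c^{(h)}$ on $\mathcal K_j$ by functions holomorphic on $\mathcal D$. The corresponding combination of the sections satisfies \eqref{uv}.

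Choose $0=t_1<t_2<\cdots$, tending to infinity, such that
\[
t_j\ge4\nu_j\quad\text{and}\quad\sup_{\mathcal K_j}|v_j|\le2^{t_j/4}\qquad\forall j\ge2 .
\]
For $t_j\le t<t_{j+1}$ put $u(t)\equiv u_j$ and $v(t)\equiv\tau^{\nu_j}v_j$, so that $\sum_iv_i(t)d_i=u(t)$. At the points of $\mathcal D$ with $|\tau|>2$ and $|\arg\tau|<\pi$ we define
\[
\Phi(t)\equiv\exp\Bigl(-\log\tau\int_0^tu(t')\,dt'\Bigr),\qquad
\beta\equiv\log\tau\int_0^\infty\Phi(t)\,v(t)\,dt .
\]
Note that $|\log\tau|\le6\log|\tau|$ at these points.

Let $\mathcal K\subseteq\mathcal D$ be compact; it may meet $\{\sigma=0\}$. By \eqref{uv}, $t^{-1}\int_0^tu$ tends to $1$ uniformly on $\mathcal K$ as $t\to\infty$. Hence there is $t_{\mathcal K}$ such that, at the points of $\mathcal K$ under consideration,
\[
|\Phi(t)|\le|\tau|^{-3t/4},\qquad|v(t)|\le|\tau|^{t/4}2^{t/4}\le|\tau|^{t/2}\qquad\forall t\ge t_{\mathcal K}.
\]
For $t\le t_{\mathcal K}$ only finitely many $u_j$ and $v_j$ occur, and so $|\Phi(t)v(t)|\le C|\tau|^s$. It follows that the integral defining $\beta$ converges locally uniformly, and that $|\beta|$ is bounded on $\mathcal K$ by a constant times a power of $|\tau|$. Thus the components of $\beta$ are symbols. Finally,
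\[
\sum_i\beta_id_i=\log\tau\int_0^\infty\Phi(t)u(t)\,dt=-\int_0^\infty\Phi'(t)\,dt=1,
\]
and we conclude by \eqref{gb}.
\end{proof}

We now turn to the cases in which $g$ can be taken classical.

\begin{prop}\label{gcl}
In the real case, let $P$ be elliptic. Assume either that $\Lambda$ is open in $\R^p$ and the $a_\alpha$ are polynomials, or that $P$ is the restriction of an elliptic family to a relatively compact open subset $\Lambda$ of its parameter manifold. Then \eqref{PgP} has a classical solution.
\end{prop}
\begin{proof}
We first show that a single power $\sigma^\nu$ belongs to $\mathcal I$ at all points of $X$. Under the second assumption this follows from Lemma \ref{good} and compactness. Under the first, let $J$ be the ideal generated by the $d_i$ in $\C[\lambda,\omega,\sigma]$. The increasing sequence of ideals $(J:\sigma^k)$ is constant for $k\ge\nu$, say. Let $z\in X$, with maximal ideal $\mathfrak m$, and let $\sigma^k\in\mathcal I_z$. Truncating Taylor series, we get $\sigma^k\in J+\mathfrak m^j$ for all $j$. By Krull's intersection theorem, $h\sigma^k\in J$ for some polynomial $h$ with $h(z)\ne0$. Then $h\sigma^\nu\in J$, and so $\sigma^\nu\in\mathcal I_z$.

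By (F1), $\sigma^\nu$ is a section of $\mathcal I$ on a Stein neighborhood of $X$. By Theorem B, $\sigma^\nu=\sum_iv_id_i$ there, with holomorphic $v_i$. By \eqref{gb}, $g'\equiv\sigma^{m-\nu}\sum_iv_iQ_i$ satisfies \eqref{PgP}. So does $\frac12\bigl(g'(\lambda,\omega,\tau)+g'(\lambda,-\omega,-\tau)\bigr)$, which is classical.
\end{proof}

\begin{prop}\label{square}
Let $M=N=r$, in the real or in the complex case. Then $P$ is elliptic if and only if the degree of $\det P[\lambda]$ is independent of $\lambda\in\Lambda$ and its principal part has no zero in $\R^n\setminus\{0\}$. In this case $g\equiv P[\lambda](\tau\omega)^{-1}$ is classical.
\end{prop}
\begin{proof}
Let $m'$ be the maximal degree of $\det P[\lambda]$, and let $h\equiv\sigma^{m'}\det P[\lambda](\omega/\sigma)$. This function is holomorphic and does not vanish identically on $\{\sigma=0\}$. The stated condition says that $h$ has no zero on $X$. If it holds, then $P$ is elliptic by compactness of $\Sph$, and $g$ is classical by Cramer's rule.

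Conversely, let $P$ be elliptic and suppose that $h(z)=0$ for some $z\in X$. By Lemma \ref{good}, the zeros of $h$ near $z$ lie in $\{\sigma=0\}$. So $h$ is a unit times a positive power of $\sigma$ near $z$. Then $h$ vanishes identically on the connected manifold $\{\sigma=0\}$, a contradiction.
\end{proof}

\section{The auxiliary function $\psi$}\label{psisec}

\begin{prop}\label{nec}
If there is a family $S$ satisfying \eqref{S1}, \eqref{S2}, and \eqref{S4}, then $P$ is elliptic. In the complex case, \eqref{PL} holds as well.
\end{prop}
\begin{proof}
Fix $\lambda_0\in\Lambda$ and let $W$ be as in Lemma \ref{weak}. We shall construct a negative plurisubharmonic function $\psi$ on $W$ with $\eps_P\ge-\psi/8$ on $W\cap\Lambda$. This gives both assertions.

\emph{Step 1: an approximate generalized inverse.} For $j\ge1$, consider the set of $\lambda\in W\cap\Lambda$ such that
\begin{equation}\label{baire}
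|\partial_x^\alpha S(\lambda,x)|\le j^{|\alpha|+1}|\alpha|!\qquad\text{for }1/2<|x|<3\text{ and all }\alpha .
\end{equation}
These sets are closed by \eqref{S1}, because \eqref{baire} can be checked on test functions. They cover $W\cap\Lambda$ by \eqref{S4}. By Baire's theorem, \eqref{baire} holds with a fixed $j$ on a non-empty, open, relatively compact subset $I$ of $W\cap\Lambda$.

Take test functions $\chi_k$, $k\ge1$, supported in $\{|x|\le2\}$ and equal to $1$ for $|x|\le1$, such that $|\partial^\alpha\chi_k|\le C(Ck)^{|\alpha|}$ for $|\alpha|\le k$ (cf.~\cite[Theorem 1.4.2]{H1}). The matrices
\[
\begin{split}
G_k(\lambda,\zeta)&\equiv\langle S(\lambda),\chi_k(x)e^{-x\cdot\zeta}\rangle,\\
H_k(\lambda,\zeta)&\equiv P[\lambda](\zeta)\,G_k(\lambda,\zeta)\,P[\lambda](\zeta)-P[\lambda](\zeta)
\end{split}
\]
are holomorphic on $W\times\C^n$. For $\lambda\in I$, $H_k$ is the Laplace transform of $\bL[\lambda](\chi_kS(\lambda))\bL[\lambda]-\bL[\lambda]\delta_0$. By \eqref{S2}, this distribution is a smooth function supported in $\{1\le|x|\le2\}$. Its entries are combinations, with bounded coefficients, of the entries of $\partial^\alpha\chi_k\,\partial^{\alpha'}S$ with $\alpha\ne0$ and $|\alpha|+|\alpha'|\le2m$. We integrate by parts $k-2m$ times and use \eqref{baire} and Leibniz' rule. We obtain a constant $C_1$ such that
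\[
|\zeta|^{k-2m}|H_k(\lambda,\zeta)|\le(C_1k)^ke^{2|\re\zeta|}\qquad\forall\lambda\in I,\ k>2m .
\]
Let $c\equiv1/(2eC_1)$, and let $G$ and $H$ denote $G_k$ and $H_k$ with $k=\lceil c|\zeta|\rceil$. For large $|\zeta|$ we have $C_1k/|\zeta|\le1/e$, and hence
\begin{equation}\label{small}
|H(\lambda,\zeta)|\le|\zeta|^{2m}e^{-c|\zeta|+2|\re\zeta|}\qquad\forall\lambda\in I .
\end{equation}
On the other hand, by Lemma \ref{weak}, for each compact $\mathcal K\subseteq W$ there are $C,s$ such that
\begin{equation}\label{large}
|G(\lambda,\zeta)|+|H(\lambda,\zeta)|\le C|\zeta|^se^{2|\re\zeta|}\qquad\forall\lambda\in\mathcal K,\ |\zeta|\ge1 .
\end{equation}

\emph{Step 2: the function $\psi$.} For $|\zeta|\ge1$ the functions
\[
\psi_\zeta(\lambda)\equiv\max\Bigl\{-1,\ \frac{\log|H(\lambda,\zeta)|-2|\re\zeta|}{|\zeta|}\Bigr\}
\]
are plurisubharmonic on $W$. By \eqref{large} they are locally uniformly bounded above. Let $\psi^R$ be the upper semicontinuous regularization of $\sup_{|\zeta|\ge R}\psi_\zeta$. As $R\to\infty$, $\psi^R$ decreases to a plurisubharmonic function $\psi$, and $-1\le\psi\le0$ by \eqref{large}. In suitable holomorphic coordinates $I$ contains a real cube. So (F4), \eqref{small}, and \eqref{large} give $\psi\le-\min\{1,\kappa c\}$ on a non-empty open subset of $W$. Since $W$ is connected, the maximum principle yields $\psi<0$ on $W$.

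\emph{Step 3: a gap for the singular values.} Let $\lambda_1\in W\cap\Lambda$ and $0<8\eps<-\psi(\lambda_1)$. Then $\psi^R<-8\eps$ on a connected, relatively compact neighborhood $U$ of $\lambda_1$ in $W$, for some $R$. Enlarging $R$ and using \eqref{large}, we have
\[
|G|\le e^{3\eps|\zeta|},\qquad|H|\le e^{-6\eps|\zeta|}\qquad\text{on }U\times\Gamma(\eps,R).
\]
Let $\varrho$ be a singular value of $P=P[\lambda](\zeta)$, and take unit vectors $y,z$ with $Py=\varrho z$ and $P^*z=\varrho y$. Then $z^*Hy=\varrho^2y^*Gz-\varrho$, and therefore
\[
\varrho\le\varrho^2e^{3\eps|\zeta|}+e^{-6\eps|\zeta|}.
\]
If $R$ is large enough, this excludes the value $\varrho=e^{-4\eps|\zeta|}$. The $r$-th largest singular value $\varrho_r$ is continuous, and $U\times\Gamma(\eps,R)$ is connected because $n\ge2$. Hence $\varrho_r-e^{-4\eps|\zeta|}$ has constant sign on this set.

By the definition of $r$, there are $\lambda_2\in U$ and $\xi\in\Sph$ such that some $r\times r$ minor of $P[\lambda_2](it\xi)$ is a non-zero polynomial in $t$. The modulus of a minor is at most the product of the $r$ largest singular values, and these are $O(t^m)$. So $\varrho_r\ge C^{-1}t^{-m(r-1)}$ at $(\lambda_2,it\xi)$ for large $t$, and the sign is positive. Thus the rank equals $r$ on $U\times\Gamma(\eps,R)$, that is, $\eps_P(\lambda_1)\ge\eps$.
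\end{proof}

\section{The family $S$}\label{Ssec}

We can now prove our main theorems.

\begin{thm}\label{real}
In the real case the following statements are equivalent.
\begin{itemize}
\item[(i)] The family $P$ is elliptic.
\item[(ii)] There is a family $S$ on $\Lambda$ which satisfies \eqref{S1}, \eqref{S2}, and \eqref{S3}.
\item[(iii)] There is a family $S$ on $\Lambda$ which satisfies \eqref{S1}, \eqref{S2}, and \eqref{S4}.
\end{itemize}
The family in (ii) can be chosen to consist of left inverses if $r=N$, and of right inverses if $r=M$. It can be chosen real if the $a_\alpha$ are real.
\end{thm}
\begin{proof}
Assume (i), let $g$ be as in Proposition \ref{g}, and set $S\equiv Tg$. By Proposition \ref{T}, $S$ satisfies \eqref{S1} and \eqref{S3}, and
\[
\bL[\lambda]S(\lambda)\bL[\lambda]=T(PgP)(\lambda)=T(P)(\lambda)=\bL[\lambda]\delta_0,
\]
where $P$ stands for $P[\lambda](\tau\omega)$. This matrix has rank $r$ at the points of $\Omega$ with $\sigma\ne0$. So \eqref{PgP} gives $gP=I$ if $r=N$, and $Pg=I$ if $r=M$. Applying $T$, we get the statement on inverses. If the $a_\alpha$ are real, we replace $S$ by its real part. Clearly (ii) implies (iii), and (iii) implies (i) by Proposition \ref{nec}.
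\end{proof}

\begin{thm}\label{complex}
In the complex case, let $\Lambda$ be a Stein manifold. Then each of the statements (ii) and (iii) of Theorem \ref{real} is equivalent to \eqref{PL}. The family in (ii) can be chosen to consist of left inverses if $r=N$, and of right inverses if $r=M$. For $\Lambda=\C^p$, such a family exists if and only if $\inf\eps_P>0$.
\end{thm}
\begin{proof}
Propositions \ref{g} and \ref{nec} cover this case, so the preceding proof applies. The last assertion holds because a negative plurisubharmonic function on $\C^p$ is constant.
\end{proof}

\begin{thm}\label{form}
Let $P$ be elliptic, and assume one of the following.
\begin{itemize}
\item[(a)] $M=N=r$, and $\Lambda$ is any real analytic or complex manifold.
\item[(b)] $\Lambda$ is open in $\R^p$ and the $a_\alpha$ are polynomials in $\lambda$.
\item[(c)] In the real case, $P$ is the restriction of an elliptic family to a relatively compact open subset of its parameter manifold.
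\end{itemize}
Then there is a family $S$ which satisfies \eqref{S1}--\eqref{S3} and has the form \eqref{Sform}, \eqref{series}, with all the properties listed in Proposition \ref{Tcl}. It consists of left inverses if $r=N$, and of right inverses if $r=M$. If $M=N=1$, one can take for $\mu$ the order of $\bL[\lambda]$.
\end{thm}
\begin{proof}
Take the classical symbol $g$ of Proposition \ref{square} or \ref{gcl}, and set $S\equiv Tg$. Then argue as for Theorem \ref{real} and apply Proposition \ref{Tcl}. If $M=N=1$, then $g=1/P[\lambda](\tau\omega)$ has order $-\deg P[\lambda]$.
\end{proof}

For $M=N=1$ and real coefficients, taking real parts recovers the theorem of \cite{DR}, without the additional analytic summand. In this case the terms of \eqref{Sform} of lowest degree add up to $T(g_0\tau^{-\mu})$, which is a fundamental solution of the principal part. More generally, we can take all the coefficients of a system as parameters.

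\begin{cor}
Fix integers $s_1,\dots,s_M$ and $t_1,\dots,t_N$. Consider the systems with complex coefficients whose $(j,k)$ entry has order at most $s_j+t_k$, and whose Douglis--Nirenberg principal symbol has rank $\min\{M,N\}$ at every $\xi\in\R^n\setminus\{0\}$. On each component of this open set of coefficients there is a real analytic family of one-sided inverses which satisfies \eqref{S3} and has the form \eqref{Sform}. If $M=N$, there is a holomorphic family of two-sided inverses with these properties.
\end{cor}
\begin{proof}
At each $\xi\in\Sph$ some maximal minor of the principal symbol is non-zero. It is the leading homogeneous part of the corresponding minor of $P[\lambda]$, and it stays away from zero under small complex perturbations of $\xi$ and of the coefficients. By compactness of $\Sph$ the family is elliptic. Now apply cases (b) and (a) of Theorem \ref{form}.
\end{proof}

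\section{Two examples}\label{exsec}

Ellipticity of each single operator does not make a family elliptic. For instance, Proposition \ref{square} and Theorem \ref{real} show that $\Delta-\lambda\Delta^2$ has no analytic family of fundamental solutions near $\lambda=0$. The next two propositions concern elliptic families. The first shows that the additional assumptions of Theorem \ref{form} cannot simply be dropped, so that symbols of variable order are really needed in Theorem \ref{real}.

\begin{prop}
Let $f$ be an entire function whose zeros are the positive integers, the zero at $k$ having order $k$. The family
\[
\bL[\lambda]u\equiv\bigl(f(\lambda)u,\ u-\sin(\pi\lambda)\,\partial_{x_1}u\bigr),\qquad\lambda\in\R,
\]
is elliptic. However, no family satisfying \eqref{S1} and \eqref{S2} has the form \eqref{Sform} with analytic $A$ and $B$.
\end{prop}
\begin{proof}
The rank is $1$ for all complex $\lambda$ and $\zeta$, so the family is elliptic. Let $S=(S_1,S_2)$ satisfy \eqref{S1} and \eqref{S2}. The first component of \eqref{S2}, divided by $f$, gives by continuity
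\[
fS_1+(1-t\,\partial_{x_1})S_2=\delta_0,\qquad t\equiv\sin(\pi\lambda).
\]
Near $\lambda=k$ we use $t$ as a coordinate. Since $f=O(t^k)$, the coefficient of $t^{k-1}$ in the Taylor series of $S_2$ is $\partial_{x_1}^{k-1}\delta_0$.

Suppose now that \eqref{Sform} holds. For large $s$, the product of $x_1^s$ and the function \eqref{Sform} is locally bounded, locally uniformly in $\lambda$. It differs from $x_1^sS(\lambda)$ by a distribution supported at the origin. By Lemma \ref{weak}, the order of this distribution is bounded for $\lambda$ near $0$. So, after we increase $s$, the difference vanishes for $\lambda$ near $0$, and then for all $\lambda$ by analyticity. It follows that all the Taylor coefficients of $x_1^sS_2$, at any point of $\R$, are locally bounded functions. But $x_1^s\partial_{x_1}^{s}\delta_0=(-1)^ss!\,\delta_0$ is such a coefficient at $\lambda=s+1$, a contradiction.
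\end{proof}

The second shows that \eqref{PL} is a genuine global restriction.

\begin{prop}
Let $n=3$ and
\[
\bL[\lambda]u\equiv\bigl(\partial_{x_2}u-i\,\partial_{x_1}u,\ \partial_{x_3}u-\lambda\,\partial_{x_1}u\bigr),\qquad\lambda\in\C .
\]
There is a family satisfying \eqref{S1}--\eqref{S3} which is real analytic on $\C=\R^2$, and there is a holomorphic one on every disc. There is no holomorphic family on $\C$, even if \eqref{S3} is replaced by \eqref{S4}.
\end{prop}
\begin{proof}
The rank drops exactly on the line $\C\,(1,i,\lambda)$, which meets $i\R^3$ only at $0$. So the family is elliptic in both the real and the complex sense, and $\eps_P$ has a positive lower bound on each disc. For $\lambda>0$, the points $\zeta=t(i,-1,i\lambda)$, $t>0$, lie on that line and satisfy $|\re\zeta|/|\zeta|=(2+\lambda^2)^{-1/2}$. Hence $\inf_\C\eps_P=0$. The assertions follow from Theorems \ref{real} and \ref{complex}.
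\end{proof}

\end{document}
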